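\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\spnewtheorem{nclaim}{Claim}{\bfseries}{\itshape}

\title{On Welfare Approximation and Market-Clearing Bundle Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A seller of indivisible items may group them into bundles and then look for
Walrasian prices on the bundles. The result is a \emph{competitive bundling
equilibrium}: every buyer receives a favorite set of bundles, and everything is
sold. With $m$ items, $n$ buyers and $\mu=\min\{m,n\}$, the best such
equilibrium is known to approximate the optimal welfare within
$\tilde O(\sqrt{\mu})$, while the known lower bound is only $\Omega(\log\mu)$.
We ask whether the loss is really polynomial, and show that it is not.
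For arbitrary monotone valuations there is an equilibrium whose revenue, and
hence also whose welfare, is within a factor $O(\log\mu\,\log\log\mu)$ of the
optimal welfare. This is best possible up to the factor $\log\log\mu$.
For gross substitutes valuations we obtain revenue within $O(\log\mu)$ of the
optimal welfare, which is tight.
\end{abstract}

\section{Introduction}

Prices are the usual way to divide indivisible goods among buyers who value
them in combination. The classical standard for a good set of prices is the
Walrasian equilibrium, which makes two demands. Each buyer must receive a set
that he likes best at the posted prices, and the market must clear. Such an
equilibrium maximizes welfare, and one exists whenever the valuations are gross
substitutes~\cite{KC82}. Outside that class it may fail to exist~\cite{GS99}.

A seller can respond by changing what is for sale. One option is to withhold
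some items and price the rest. Feldman, Gravin and Lucier~\cite{FGL15} showed
that with $m$ items this can cost a factor $\Omega(\sqrt m)$ in welfare, already
for two submodular buyers. A second option is to withhold some items and also
group the others into bundles. Then half of the optimal welfare can always be
kept~\cite{FGL13}. Both options rely on the seller's commitment never to release
goods that buyers would pay for.

The remaining option is to bundle and to sell everything. The seller partitions
the items, and the market for the resulting bundles must have an ordinary
Walrasian equilibrium. This is a \emph{competitive bundling
equilibrium}~\cite{FL14,DFTW15}. It keeps both classical demands, its prices are
anonymous and add up across bundles, and it always exists, because all items can
be sold as one bundle. The question is how much welfare it can retain.

Dobzinski, Feldman, Talgam-Cohen and Weinstein~\cite{DFTW15} studied this
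question for $n$ buyers and $\mu=\min\{m,n\}$. They proved that an
$\tilde O(\sqrt\mu)$-approximation is always achievable and that a loss of
$\Omega(\log\mu)$ is sometimes unavoidable. They matched the lower bound when
the items are identical, and left the exponential gap open for general markets.
We know of no later improvement to either bound.

Market clearing is hard to restore because leftover items have to go somewhere.
Adding them to a bundle makes it more attractive. A buyer who moves to that
bundle abandons his own, which becomes a new leftover. The change in values may
be tiny, but the construction of~\cite{FGL15} shows that tiny changes can
destroy every equilibrium of any worth. We ask: does the requirement to sell
everything force a polynomial loss, or is bundling enough to avoid it?

\subsection{Our results}

Bundling is enough, and no assumption on the valuations is needed beyond
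monotonicity.

\vspace{0.1in}\noindent{\bf Main Result:}
{\em Every market has a competitive bundling equilibrium whose revenue is within
a factor $O(\log\mu\,\log\log\mu)$ of the optimal social welfare.}

\vspace{0.1in}
Welfare is at least revenue, so the welfare guarantee improves from
$\tilde O(\sqrt\mu)$ to $O(\log\mu\,\log\log\mu)$. Together with the lower bound
of~\cite{DFTW15}, reproduced in Appendix~\ref{app:lower}, this determines the
optimal ratio up to a factor $\log\log\mu$. We do not close that last factor.

The proof is constructive. From any allocation of welfare $W$ it produces an
equilibrium of revenue $W/O(\log\mu\,\log\log\mu)$, using polynomially many
value queries and demand queries on bundles. For subadditive valuations one can
start from Feige's randomized $2$-approximation~\cite{Feige09}, and so obtain
the ratio of the main result, in expectation, with polynomially many queries.

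We also consider gross substitutes valuations. Here Walrasian prices achieve
optimal welfare but may collect no revenue. It was shown in~\cite{DFTW15} that
bundling recovers a logarithmic fraction of the optimal welfare as revenue for
certain subclasses. We prove this for the whole class, and in fact for every
market that has a Walrasian equilibrium. This bound is tight.

\vspace{0.1in}\noindent{\it Techniques.}
Our argument has a parallel in~\cite{FGL15}. The valuations there have
the form $h(|S|)+\varepsilon f(S)$, where $h$ is strictly concave and $f$ may be
any set function. The first term satisfies the submodularity inequalities with
room to spare, so the second cannot push the sum out of the class. Equilibrium
is an exact condition, so the second term can still decide whether one exists.

The latter effect resembles our obstacle, and the former our way to overcome it. We
arrange that each buyer's utility is a dominant concave function of the
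\emph{number of bundles} he buys, plus a small term over which we have no
control. The small term records the effect of the leftover items. The dominant
term comes from a surcharge on every bundle. It makes single bundles at least as
good as any combination, whatever the small term is, and so it reduces the
problem to an assignment market, which always clears.

Buyers can pay the surcharge only if they have utility to spare. The second half
of the proof finds many such buyers. We repeatedly discount the bundles and run
the ascending auction of~\cite{FGL13} with a minimum utility that doubles in
each round. If every round had few winners, the discounts would be cheap, and
the total price would survive until one bundle was worth more than any buyer
values the whole market.

\subsection{Related work}

Stable bundle pricing without market clearing was introduced in~\cite{FGL13},
together with an ascending auction that merges bundles as it raises their
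prices. Our Lemma~\ref{lem:auction} is that auction with a minimum utility
added. Its price-raising step goes back to Demange, Gale and
Sotomayor~\cite{DGS86}.

Feldman and Lucier~\cite{FL14} added market clearing and obtained
constant-factor guarantees for special classes of valuations. The closest work
to ours is~\cite{DFTW15}. Besides the bounds above, it treats markets with two
buyers and markets with budget-additive buyers. The general upper bound there
forms bundles that are each profitable to as many buyers as there are bundles,
so that the ascending auction must sell all of them. This redundancy is the
source of the square root. We take from~\cite{DFTW15} the use of the ascending
auction to reach a market-clearing outcome, and we dispense with the redundancy.

Other ways to restore equilibrium change the prices or the buyers. Bikhchandani
and Ostroy~\cite{BO02} allow a separate price for every set and every buyer. Fu,
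Kleinberg and Lavi~\cite{FKL12} only require that no buyer wants to add items to
his set. Babaioff, Dobzinski and Oren~\cite{BDO18} let buyers overvalue the items
they hold. We keep the classical conditions on buyers and change only the goods.

\section{Model and Preliminaries}
\label{sec:model}

A market has a set $M$ of $m$ indivisible items and a set $N$ of $n$ buyers.
Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with
$v_i(\emptyset)=0$. An \emph{allocation} gives disjoint sets to the buyers. Its
\emph{welfare} is the sum of their values, and $\OPT$ is the largest possible
welfare. We write
\[
  \mu=\min\{m,n\},\qquad V=\max_{i\in N}v_i(M),\qquad H_k=\sum_{j=1}^k 1/j,
\]
and assume $\mu\ge2$. Logarithms are to base two.

A \emph{bundling} is a family $\cB$ of disjoint nonempty subsets of $M$, called
bundles. It is \emph{complete} if their union is $M$. Given prices
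$p:\cB\to\mathbb{R}_{\ge0}$ and a subfamily $\cT\subseteq\cB$, let $p(\cT)$ be
the total price of $\cT$. The \emph{utility} of buyer $i$ for $\cT$ is
$v_i(\bigcup\cT)-p(\cT)$. He \emph{demands} $\cT$ if no subfamily of $\cB$ gives
him more. We identify a bundle $B$ with the subfamily $\{B\}$.

A \emph{competitive bundling equilibrium} (CBE) consists of a complete bundling,
prices, and a distribution of all the bundles among the buyers in which every
buyer demands what he receives, possibly nothing. Its \emph{revenue} is the
total price. Utilities in a CBE are nonnegative, so its welfare is at least its
revenue. Selling $M$ as one bundle at price $V$, to a buyer who values it at
$V$, is a CBE.

A \emph{value query} returns $v_i(S)$ for a set $S$. A \emph{demand query}
presents a priced bundling to a buyer and returns a subfamily that he demands.

\subsection{Characterization}

By the theorem of Bikhchandani and Mamer~\cite{BM97}, a complete bundling
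supports a CBE exactly when the configuration LP, with the bundles as its goods,
has an integral optimal solution. Thus~\cite{FGL15} shows that making this LP
integral by \emph{deleting} items can be very costly, and our question is the
cost of making it integral by \emph{merging} them. We will work with a
sufficient condition that involves only the buyers who receive something.

\begin{definition}
Let $g\ge0$. A \emph{$g$-state} is a priced bundling, not necessarily complete,
in which some bundles are assigned to distinct buyers, called \emph{holders}.
Each holder must demand his bundle and must have utility at least $g$ for it.
Nothing is required of the other buyers.
\end{definition}

The next lemma is essentially due to~\cite{FGL13}. We prove it in the form we
need in Appendix~\ref{app:auction}.

\begin{lemma}
\label{lem:auction}
Let $N'\subseteq N$, and let a $g$-state be given with bundling $\cB$, prices
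$p$, and all holders in $N'$. With polynomially many queries one can find a
$g$-state with bundling $\cC$, prices $q$, and all holders in $N'$, such that:
\begin{enumerate}
\item[(a)] $\cC$ is obtained by merging bundles of $\cB$, and
$q(C)\ge\sum_{B\in\cB,\,B\subseteq C}p(B)$ for every $C\in\cC$;
\item[(b)] every bundle of $\cC$ without a holder is a bundle of $\cB$ that had
no holder, and its price is unchanged;
\item[(c)] every buyer in $N'$ who is not a holder has utility at most $g$ for
every subfamily of $\cC$.
\end{enumerate}
\end{lemma}

Taking $g=0$ and $N'=N$ gives the following.

\begin{corollary}
\label{cor:complete}
If a $0$-state has a complete bundling and every bundle has a holder, then there
is a CBE whose revenue is at least the total price of the state.
\end{corollary}

\subsection{Valuation Classes}

The main theorem places no restriction on the valuations. We refer to three
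special classes.
\begin{itemize}
\item $v$ is \emph{unit-demand} if $v(S)=\max_{j\in S}v(\{j\})$ for nonempty $S$.
\item $v$ is \emph{gross substitutes} if, whenever $S$ is demanded at some item
prices and some of the prices rise, there is a demanded set at the new prices
that contains all items of $S$ whose prices did not change.
\item $v$ is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$.
\end{itemize}
Each class is contained in the next. The only property of gross substitutes that
we use is the existence of a Walrasian equilibrium~\cite{KC82}.

\section{General Valuations}
\label{sec:general}

The main result follows by applying the next theorem to an optimal allocation.

\begin{theorem}
\label{thm:main}
Let $a=28\lceil\log\mu\rceil$ and $R=4a\log a$. For every market and every
allocation of welfare $W$, there is a CBE with revenue at least $W/R$. It can be
found from the allocation with polynomially many value and demand queries.
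\end{theorem}

\begin{proof}
We first describe the plan. Suppose we have a $g$-state with $K$ holders, and
$Kg$ is much larger than $V$. We put all leftover items into one bundle, along
with some of the held bundles, chosen so that adding further bundles raises the
best offer for it only slowly. One holder moves to this bundle, and his old
bundle goes into it as well. This disturbs the preferences of the others by at
most $g/4$ per bundle. A surcharge of at least $3g/4$ per bundle absorbs the
disturbance, and we obtain a CBE of revenue $\Omega(Kg)$.

It remains to find such a state. We price the given allocation at its values,
discount the prices, and apply Lemma~\ref{lem:auction} with a small $g$. If few
holders result, then many bundles have been merged, and we can afford to repeat
with $g$ doubled. One difficulty is that a buyer may win a new bundle while his
old one stays unsold. Discarding the old bundle would cost too much, so we keep
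it on the market in his name. The factor $\log\log\mu$ is the number of such
bundles that one buyer can accumulate.

The formal proof starts with the surcharges. The functions $f_i$ below play the
role of the perturbation in~\cite{FGL15}.

\begin{nclaim}
\label{cl:surcharge}
Let $I$ be a finite set, $h\in I$ and $\gamma>0$. For each $i\in I$, let $f_i$
be a real function on the nonempty subsets of $I$ such that
\[
  f_i(T)\le\gamma|T|\ \text{ for all }T,\qquad
  f_i(\{j\})\le0\ \text{ for }j\ne h,\qquad
  f_i(\{i\})\ge0 .
\]
Then there are a permutation $\sigma$ of $I$ and numbers $s_j\ge3\gamma$ such
that, for every $i\in I$ and every nonempty $T\subseteq I$,
\[
  f_i(\{\sigma(i)\})-s_{\sigma(i)}\ \ge\
  \max\Big\{-4\gamma,\ f_i(T)-\sum_{j\in T}s_j\Big\}.
\]
\end{nclaim}

\begin{proof}
In the complete bipartite graph on two copies of $I$, give the edge $(i,j)$
weight $w_{ij}=f_i(\{j\})+\gamma$. The identity matching has weight at least
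$\gamma|I|$. Edges with $j\ne h$ weigh at most $\gamma$, and edges with $j=h$
weigh at most $2\gamma$. Hence a matching that is not perfect weighs at most
$\gamma|I|$, and some maximum-weight matching $\sigma$ is perfect.

By duality for bipartite matching~\cite{SS71}, there are $x_j,y_i\ge0$ with
$x_j+y_i\ge w_{ij}$ for all $i,j$, and with equality when $j=\sigma(i)$. Set
$s_j=x_j+3\gamma$. Then
\[
  f_i(\{j\})-s_j\le y_i-4\gamma,
\]
with equality when $j=\sigma(i)$. Since $y_i\ge0$, this proves the bound
$-4\gamma$ and the case $|T|=1$. If $|T|\ge2$, then
$f_i(T)-\sum_{j\in T}s_j\le-2\gamma|T|\le-4\gamma$.
\qed
\end{proof}

We now use the surcharges to clear the market.

\begin{nclaim}
\label{cl:clear}
If there is a $g$-state with $K\ge1$ holders and $g>0$, then there is a CBE with
revenue at least $\frac34Kg-3V$.
\end{nclaim}

\begin{proof}
Number the holders $1,\dots,K$. Holder $i$ has a bundle $S_i$, at price $q_i$,
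with utility $u_i\ge g$. Let $\gamma=g/4$, let $L$ be the set of items in none
of the $S_i$, and write $S_T=\bigcup_{j\in T}S_j$. Since holder $i$ demands
$S_i$,
\begin{equation}
\label{eq:demand}
  v_i(S_T)-\sum_{j\in T}q_j\le u_i\qquad\text{for all }i\in[K],\ T\subseteq[K].
\end{equation}

Choose a holder $h$ and a set $A\subseteq[K]$ with $1\in A$ so as to maximize
\begin{equation}
\label{eq:choice}
  v_h(L\cup S_A)-u_h-\gamma|A| ,
\end{equation}
and let $P=v_h(L\cup S_A)-u_h$. For $h=1$ and $A=\{1\}$ the
expression~\eqref{eq:choice} is at least $q_1-\gamma\ge-\gamma$. Therefore
$P\ge\gamma(|A|-1)\ge0$. Also $P\le V-g\le V-\gamma$, so
\begin{equation}
\label{eq:small}
  \gamma|A|\le V .
\end{equation}

Let $I=([K]\setminus A)\cup\{h\}$. Define bundles and base prices by
\[
  B_h=L\cup S_A\cup S_h,\quad r_h=P,\qquad\text{and}\qquad
  B_j=S_j,\quad r_j=q_j\quad\text{for }j\in I\setminus\{h\}.
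\]
These bundles form a complete bundling. For $i\in I$ and nonempty
$T\subseteq I$, write $B_T=\bigcup_{j\in T}B_j$ and
\[
  f_i(T)=v_i(B_T)-\sum_{j\in T}r_j-u_i .
\]
If $h\notin T$, then $f_i(T)\le0$ by~\eqref{eq:demand}. If $h\in T$, then
$B_T=L\cup S_{A\cup T}$, and the maximality of~\eqref{eq:choice} gives
$v_i(B_T)-u_i\le P+\gamma|T|$. In this case $\sum_{j\in T}r_j\ge P$, so
$f_i(T)\le\gamma|T|$. Finally, $f_i(\{i\})=0$ for $i\ne h$, and
$f_h(\{h\})\ge0$ by monotonicity. So Claim~\ref{cl:surcharge} applies, and gives
a permutation $\sigma$ and surcharges $s_j$.

Price $B_j$ at $r_j+s_j$, and assign $B_{\sigma(i)}$ to buyer $i$. His utility
for the bundles indexed by a nonempty $T$ is $u_i+f_i(T)-\sum_{j\in T}s_j$. By
Claim~\ref{cl:surcharge} this is largest at $T=\{\sigma(i)\}$, where it is at
least $u_i-4\gamma\ge0$. We thus have a $0$-state with a complete bundling in
which every bundle is held. By~\eqref{eq:small}, its total price is at least
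\[
  3\gamma|I|\ \ge\ 3\gamma(K-|A|)\ \ge\ \tfrac34Kg-3V .
\]
The claim follows from Corollary~\ref{cor:complete}.
\qed
\end{proof}

We turn to the search for a state with many holders. We may assume $W>0$. Let
$\tau=W/R$. If $V\ge\tau$ we sell $M$ as one bundle, so assume $V<\tau$. Let
\[
  \ell=\lceil\log\mu\rceil,\qquad
  g_t=2^t\tau/\mu\quad\text{for }t=0,1,\dots,\ell .
\]

We maintain a \emph{ledger}. This is a priced bundling of total price at most
$W$, in which every bundle has an \emph{owner} who values it at no less than its
price. A buyer may own several bundles. In round $0$ the ledger consists of the
nonempty sets of the given allocation, each owned by its recipient and priced at
his value for it. Round $t=1,\dots,\ell$ has four steps.
\begin{enumerate}
\item Remove every bundle of price at most $2g_t$, and lower every other price
by $2g_t$.
\item Call a buyer \emph{idle} if he now owns a bundle of price greater than
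$Rg_t$, and \emph{active} otherwise.
\item Apply Lemma~\ref{lem:auction} with $g=g_t$ and with $N'$ the set of active
buyers. The initial state consists of the bundles owned by active buyers, at
their current prices, and has no holders. In the resulting state, every held
bundle enters the ledger as a \emph{new} bundle, owned by its holder and at its
new price. It replaces the bundles from which it was formed. All other bundles
keep their owners and prices.
\item If the total price exceeds $W$, lower prices arbitrarily, keeping them
nonnegative, until it equals $W$.
\end{enumerate}
Holders have nonnegative utility, so the result is again a ledger. A buyer
obtains at most one new bundle per round. From its entry until its removal or
replacement, a bundle keeps its owner and its price never rises.

If step~3 ever produces at least $6\tau/g_t$ holders, then Claim~\ref{cl:clear}
gives a CBE of revenue at least $\frac92\tau-3V>\tau$, and we are done. Suppose,
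for a contradiction, that this never happens.

\begin{nclaim}
\label{cl:count}
For $t=0,\dots,\ell$, the ledger at the end of round $t$ has at most
$7(2+\log R)\,\tau/g_t$ bundles.
\end{nclaim}

\begin{proof}
In round $0$ there are at most $\mu=\tau/g_0$ bundles. Let $t\ge1$. We bound the
number of owners, and then the number of bundles per owner.

The total price in step~2 is at most $W$, so at most $W/(Rg_t)=\tau/g_t$ buyers
are idle. Consider an active buyer who owns a bundle at the end of the round. If
the bundle is new, he is a holder in step~3. Otherwise the bundle had no holder
at the end of step~3, and by Lemma~\ref{lem:auction}(b) it kept its discounted
price. His utility for it was then at least $2g_t>g_t$, so by
Lemma~\ref{lem:auction}(c) he is again a holder. There are fewer than
$6\tau/g_t$ holders, and hence at most $7\tau/g_t$ owners.

Now suppose that a buyer owns $k\ge3$ bundles, which entered the ledger in
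rounds $t_1<t_2<\dots<t_k$. He was active in round $t_2$, so after step~1 of
that round the oldest of these bundles had price at most $Rg_{t_2}$. The same
bundle survived step~1 of the later round $t_k$, when its price must have
exceeded $2g_{t_k}$. Thus $2g_{t_k}<Rg_{t_2}$, and
$k-2\le t_k-t_2<\log R$. So every owner has at most $2+\log R$ bundles.
\qed
\end{proof}

By Claim~\ref{cl:count}, step~1 of round $t$ lowers the total price by at most
\[
  2g_t\cdot7(2+\log R)\,\frac{\tau}{g_{t-1}}=28(2+\log R)\,\tau .
\]
Step~3 does not lower it, by Lemma~\ref{lem:auction}(a), and step~4 never takes
it below $W$. The total price starts at $W=R\tau$, so at the end of round $\ell$
it is at least
\[
  \big(R-a(2+\log R)\big)\,\tau .
\]
This is positive, because $a\ge28$ gives $2+\log R\le4+2\log a<4\log a$. On the
other hand, every price in a ledger is at most $V<\tau\le g_\ell$. So step~1 of
round $\ell$ removes every bundle, and the final total price is zero. This is
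the required contradiction.

The construction applies Lemma~\ref{lem:auction} at most $\ell+1$ times and
solves one matching problem. The maximum in~\eqref{eq:choice} is found with one
demand query per holder, in which $L\cup S_1$ is free and every other $S_j$
costs $\gamma$. By monotonicity the free bundle may be added to the answer. The
number of queries is therefore polynomial.
\qed
\end{proof}

\section{Gross Substitutes Valuations}
\label{sec:gs}

For gross substitutes buyers a Walrasian equilibrium already maximizes welfare,
and the remaining question is revenue. We begin with the standard example, used
for this purpose in~\cite{DFTW15}, in which a logarithmic loss cannot be
avoided.

\begin{example}
\label{ex:harmonic}
There are $\mu$ items and $\mu$ unit-demand buyers. Buyer $i$ has value $1/i$
for every nonempty set, so $\OPT=H_\mu$. Consider a CBE in which $k$ buyers
receive something, and let $r$ be the lowest price of a bundle. Each of these
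buyers pays at most $r$, since otherwise he would prefer the cheapest bundle.
One of them has value at most $1/k$ and pays at least $r$, so $r\le1/k$. The
revenue is therefore at most $1$.
\qed
\end{example}

Up to a constant factor, no gross substitutes market is worse than this one. The
proof needs only Claim~\ref{cl:clear}.

\begin{theorem}
\label{thm:gs}
Every market that has a Walrasian equilibrium has a CBE with revenue at least
$\OPT/(1+6H_\mu)$. In particular, this holds for all gross substitutes markets.
\end{theorem}

\begin{proof}
Take a Walrasian equilibrium. Any unsold items have price zero, and we give them
to an arbitrary buyer, who by monotonicity still demands his set. Merge the
items of each buyer into one bundle, priced at the sum of their prices. This is
a CBE of welfare $\OPT$. Let its revenue be $\rho$, and let
$u_1\ge\dots\ge u_d>0$ be the positive utilities in it. Then $d\le\mu$ and
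\[
  \OPT=\rho+u_1+\dots+u_d .
\]

For each $k\le d$, the $k$ buyers of highest utility and their bundles form a
$u_k$-state. Claim~\ref{cl:clear} gives a CBE of revenue at least
$\frac34ku_k-3V$. Let $\Phi$ be the largest revenue among these $d$ equilibria,
the equilibrium of revenue $\rho$, and the sale of $M$ as one bundle. Then
$\frac34ku_k\le\Phi+3V\le4\Phi$, so $u_k\le6\Phi/k$. Summing over $k$ gives
$\OPT\le(1+6H_\mu)\Phi$.
\qed
\end{proof}

\section{Conclusions and Open Problems}

A seller who may bundle can meet both conditions of Walrasian equilibrium in
every market, and loses only a nearly logarithmic factor in welfare and in
revenue. In terms of the configuration LP, reaching integrality by deleting
items can cost a polynomial factor, while reaching it by merging items costs
$O(\log\mu\,\log\log\mu)$.

\paragraph{Open problems}
The first is to remove the factor $\log\log\mu$, or to show that it is needed.
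It enters our proof only through the number of bundles that one buyer can own in
Claim~\ref{cl:count}.

The second concerns welfare for submodular buyers. Example~\ref{ex:harmonic}
limits their revenue, but the welfare lower bound in Appendix~\ref{app:lower}
uses complementarities. We do not know whether submodular markets always have a
CBE with a constant fraction of the optimal welfare.

\appendix
\section*{APPENDIX}

\section{A lower bound for general valuations}
\label{app:lower}

The following bound is from~\cite{DFTW15}. We include the short argument so that
Theorem~\ref{thm:main} can be compared with it.

\begin{theorem}[\cite{DFTW15}]
For every $\mu\ge2$ there is a market in which every CBE has welfare at most
$2\,\OPT/H_\mu$.
\end{theorem}

\begin{proof}
Add to Example~\ref{ex:harmonic} a buyer who has value $2$ for $M$ and value $0$
for every other set. Suppose that in some CBE he does not receive all of $M$.
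Then he pays nothing and has utility $0$, so the total price must be at least
$2$. By the argument of Example~\ref{ex:harmonic}, the other buyers pay at most
$1$ in total. This is impossible, since every bundle is sold. Hence every CBE
has welfare $2$, while $\OPT\ge H_\mu$.
\qed
\end{proof}

\section{The ascending auction}
\label{app:auction}

\begin{proof}[of Lemma~\ref{lem:auction}]
We change the state by three operations. We raise prices of held bundles. We
pass held bundles from buyer to buyer. We \emph{award} a nonempty subfamily
$\cT$ to a buyer who holds nothing: the holders of bundles in $\cT$ are evicted,
and $\cT$ is merged into one bundle, priced at the sum of its prices and held by
that buyer. These operations preserve (a) and (b), and none of them increases
the maximum utility of any buyer.

Call a buyer in $N'$ \emph{pending} if he holds nothing and his maximum utility
exceeds $g$. Property (c) says that nobody is pending. While there is a pending
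buyer $i_0$, we run the following phase.

The phase grows a set $\cX$ of held bundles, initially empty. Let $Y$ consist of
$i_0$ and the holders of the bundles in $\cX$. Every $B\in\cX$ has a
\emph{parent}, who demands $B$ and who joined $Y$ before the holder of $B$ did.
Every member of $Y$ has maximum utility at least $g$. When $\cX$ is nonempty,
every member of $Y$ demands some single bundle of $\cX$, since $i_0$ is the
parent of the first one.

For $i\in Y$, let $U_i$ be his maximum utility. Let $b_i$ be the larger of $g$
and his best utility over subfamilies disjoint from $\cX$. Choose $i\in Y$ to
minimize $U_i-b_i$, and call the minimum $\delta$. Then $\delta\ge0$, and
$\delta=0$ if $\cX$ is empty. Raise the price of every bundle in $\cX$ by
$\delta$.

A single bundle of $\cX$ loses exactly $\delta$ in utility, and any subfamily
that meets $\cX$ loses at least $\delta$. By the choice of $\delta$, every
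member of $Y$ still demands the bundles of $\cX$ that he demanded before, with
utility at least $g$. Holders outside $Y$ still demand their own bundles. So we
still have a $g$-state, and the maximum utility of the chosen buyer $i$ is now
$b_i$. If $b_i>g$, he demands a nonempty subfamily $\cT$ disjoint from $\cX$.
There are two cases.
\begin{itemize}
\item If $b_i>g$ and $\cT$ is a single held bundle, add that bundle to $\cX$
with parent $i$, and repeat.
\item Otherwise, end the phase as follows. If $i\ne i_0$, pass the bundle of $i$
to its parent, pass that buyer's old bundle to its parent, and continue until
$i_0$ receives a bundle. Now $i$ holds nothing. If $b_i>g$, award $\cT$ to $i$.
\end{itemize}
In the second case every recipient demands what he receives and has utility at
least $g$ for it. Merging only removes options from the other holders. The
result is therefore a $g$-state.

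After the phase, neither $i_0$ nor $i$ is pending, and only evicted buyers can
have become pending. Evictions occur only when $|\cT|\ge2$. In that case at most
$|\cT|\le2(|\cT|-1)$ buyers are evicted, and the number of bundles drops by
$|\cT|-1$. So there are at most $2|\cB|$ evictions in total, and at most
$n+2|\cB|$ phases. A phase has at most $|\cB|+1$ iterations, and each $U_i$ and
$b_i$ is found with one demand query and one value query.
\qed
\end{proof}

\end{document}
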